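\documentclass[pra,aps,twocolumn,reprint,floatfix,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Photon-mediated qubit interactions in 1D: error bounds independent of the cut-off and the separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ qubits on an Ohmic transmission line, keeping all counter-rotating terms. We prove that their excitation amplitudes follow a linear delay equation with explicit renormalized frequencies. For a small dimensionless coupling $\alpha$ the error is $O(\alpha\ln(1/\alpha))$, which is optimal up to the logarithm. The constant depends neither on the ultraviolet cut-off nor on the qubit separations, which may range from a fraction of a wavelength to infinity. The bound holds over any fixed number of lifetimes, and for all times if there are no strongly subradiant modes. For two qubits away from the dark-state condition, the error vanishes with $\alpha$ uniformly in time, cut-off and distance. We obtain similar bounds for single-photon scattering. It follows that the collective Lamb shifts found in the rotating-wave approximation survive in the full model, while at large cut-off all dependence on it is absorbed by the individual qubit frequencies.
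\end{abstract}

\maketitle

\section{Introduction}

Superconducting circuits allow distant qubits to exchange photons through an open line~\cite{vanloo13}, with couplings that range from weak to ultrastrong~\cite{forn17}. Such experiments are usually modeled with master equations, delay equations~\cite{milonni74,sinha20} or transfer matrices~\cite{shen05,sheremet23}. These tools ignore that the spectral function of the line keeps growing up to a cut-off $\omega_c$, far above the qubit frequency.

D\'\i az-Camacho, Porras and Garc\'\i a-Ripoll~\cite{dpg15} examined this point for two qubits. Within the rotating-wave approximation (RWA) they found individual and collective Lamb shifts that grow with the cut-off and with the distance, and showed that single photons probe the shifted resonances. They checked the RWA numerically. This leaves two questions. Which of these effects belong to the full spin-boson model? And is any simple description still accurate when the cut-off and the distance are large?

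Later work addressed both questions with the variational polaron transformation~\cite{silbey84,dbg16}. Truncating the transformed Hamiltonian gives cut-off independent lineshapes for one qubit~\cite{shi18}, and renormalized delay equations for two qubits~\cite{gonzalez21} and for giant atoms~\cite{musolino26}. These are the closest predecessors of our work and anticipate its physical picture, as do renormalization group studies of a single spin~\cite{leggett87,lindner18}. However, none of them bounds the error of its truncation.

The rigorous results that we know of do not cover this regime. The weak-coupling limit~\cite{davies74}, the approach to the ground state~\cite{deroeck13} and the relation between resonances and scattering~\cite{ballesteros18} are established for a fixed form factor, hence for fixed cut-off and positions. Recent error bounds for master equations~\cite{nathan20,agerskov26,pei26} need a finite first time moment of the bath correlations, which the Ohmic vacuum does not have. They also involve the integrated modulus of those correlations, which grows as $\alpha\omega_c$. The RWA bound of Ref.~\cite{balmaseda26} holds at fixed time and depends on a boson mass and on norms of the coupling that diverge with $\omega_c$.

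Here we prove error bounds for the full model that are independent of the cut-off and of the distances. They include the nonperturbative regime $\alpha\ln\omega_c\gg1$, where the renormalized gap is an arbitrarily small fraction of the bare one, and separations much longer than an emitted photon. The method has two ingredients. An exact inequality shows that the error in the inverse susceptibility is an analytic function with positive imaginary part. A polaron calculation shows that this function is small at \textit{one} complex frequency. Positivity then carries the estimate to real frequencies and to long times.

The paper is organized as follows. Section~\ref{sec:models} introduces the models and the basic result on the susceptibility. In Sect.~\ref{sec:dynamics} we derive the delay and Markovian equations with their errors, and discuss the collective Lamb shifts. Section~\ref{sec:scattering} treats single-photon scattering and Sect.~\ref{sec:summary} gives our conclusions. The appendices contain the polaron estimates.

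\section{Theoretical models}
\label{sec:models}

\subsection{Spin-boson model}

We begin with finitely many standing-wave modes, with $\omega_n>0$ and real couplings,
\begin{equation}
H=\sum_{j=1}^N\frac{\Delta_j}{2}\sigma^z_j+H_f+\sum_{j,n}g_{jn}\sigma^x_j(a_n+a_n^\dag),
\label{eq:H}
\end{equation}
where $H_f=\sum_n\omega_na_n^\dag a_n$. No constant will depend on the number of modes. Since $H$ is real in the Fock basis, it has a real normalized ground state $\Omega$. We call its energy $E_0$ and write $\cL=H-E_0$.

A fast $\pi$ pulse on qubit $j$ prepares $v_j=\sigma^x_j\Omega$. The excitation amplitudes and the susceptibility are the matrices
\begin{align}
c_{jk}(t)&=\langle v_j,e^{-i\cL t}v_k\rangle=\int e^{-i\nu t}\dd\rho_{jk}(\nu),\\
\chi(z)&=\int\left[\frac1{\nu-z}+\frac1{\nu+z}\right]\dd\rho(\nu).
\label{eq:chi}
\end{align}
Here $\rho$ is a positive matrix measure on $[0,\infty)$ with total trace $N$. In the RWA, the $c_{jk}$ are the amplitudes studied in Ref.~\cite{dpg15}.

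Given a reference frequency $\mu$, we define
\begin{align}
\Delta_j'&=\Delta_j\exp\Big[-2\sum_n\frac{g_{jn}^2}{\omega_n(\omega_n+\mu)}\Big],
\label{eq:Dprime}\\
D_{jk}(z)&=\sum_n\frac{2\omega_ng_{jn}g_{kn}}{\omega_n^2-z^2},\\
\Sigma(z)&=\diag D(0)-D(z).
\end{align}
From now on $\mu$ and the speed of light are set to one, and $\Delta'=\diag(\Delta_j')$. With $z_0=1+2i\alpha$, we assume that
\begin{align}
&\sum_{\omega_n\le E}g_{jn}^2\le A\alpha E^2\quad\text{for all }E>0,
\label{eq:H1}\\
&|\Delta_j'-1|,\ \|\Sigma(0)\|,\ \|\Sigma(z_0)\|\le A\alpha .
\label{eq:H2}
\end{align}
Thus the medium is at most Ohmic, and detunings and exchange rates are at most of the order of a linewidth.

Throughout, the constants in $\lesssim$, $O(\cdot)$ and $C$ \textit{depend only on $N$ and $A$}. We take $\alpha\le\alpha_0(N,A)$ small enough and abbreviate
\begin{equation}
\varepsilon=\alpha\ln(1/\alpha).
\end{equation}
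For a matrix, $\im X=(X-X^\dag)/2i$.

\subsection{Microscopic models}

Our main example is the line with linear dispersion and spectral function $J(\omega)=\pi\alpha\omega e^{-\omega/\omega_c}$. In the notation of Ref.~\cite{dpg15}, $g^2=\pi\alpha$. On a ring of length $L$, each frequency $\omega=2\pi n/L$, $1\le n\le n_{\max}$, carries two modes with couplings $\sqrt{J(\omega)/L}$ times $\cos\omega x_j$ and $\sin\omega x_j$. Equation~\eqref{eq:H1} holds with $A=1/2$. The infinite line is the limit $L\to\infty$, $n_{\max}/L\to\infty$.

Let $d_{jk}=|x_j-x_k|$ and $p(y)=\omega_c/[\pi(1+\omega_c^2y^2)]$. We use $e^{-\nu/\omega_c}\cos\nu d=\int p(y)\cos[\nu(d+y)]\dd y$ together with $\int_0^\infty\cos(\nu y)(\nu^2-z^2)^{-1}\dd\nu=i\pi e^{iz|y|}/2z$. On the infinite line this gives
\begin{align}
\Sigma_{jk}(z)&=-\pi\alpha p(d_{jk})(1-\delta_{jk})-\frac{i\pi\alpha z}{2}h_{jk}(z),
\label{eq:Sigma}\\
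h_{jk}(z)&=\int_{-\infty}^\infty p(y)e^{iz|d_{jk}+y|}\dd y .
\end{align}
We have $|h_{jk}|\le1$ and $\pi p(d)\le1/(\omega_cd^2)$. Therefore, after enlarging $A$ by an amount that depends only on $N$, Eq.~\eqref{eq:H2} holds on all long enough rings whenever
\begin{equation}
\omega_c\ge1,\quad|\Delta_j'-1|\le A\alpha,\quad d_{jk}\ge\omega_c^{-1/2}\ \ (j\ne k).
\label{eq:range}
\end{equation}
There is no upper limit on $\omega_c$ or $d_{jk}$. The lower limit on $d_{jk}$ is less than a sixth of a wavelength and vanishes as $\omega_c\to\infty$.

Equation~\eqref{eq:Dprime} becomes $\Delta_j'=\Delta_j\exp[-\alpha e^{1/\omega_c}E_1(1/\omega_c)]$, with $E_1$ the exponential integral. For identical qubits we may choose $\mu=\Delta'$. At large cut-off we then recover the familiar power law~\cite{leggett87},
\begin{equation}
\Delta'\simeq\Delta\left(e^{\gamma_E}\Delta/\omega_c\right)^{\alpha/(1-\alpha)},
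\label{eq:power}
\end{equation}
where $\gamma_E$ is Euler's constant.

The next subsection also covers the discretized line of Ref.~\cite{dpg15}, $\omega_k=2\omega_c|\sin(k/2\omega_c)|$, for $\omega_c\ge1$ and nearly resonant qubits on distinct sites. There $\omega_k\ge2|k|/\pi$ gives~\eqref{eq:H1}. Moreover $\Sigma_{jk}(z)=-i\pi\alpha ze^{ik(z)d_{jk}}/\sqrt{4-z^2/\omega_c^2}$ gives~\eqref{eq:H2}.

\subsection{Response beyond the RWA}

\textit{Result I. Under assumptions~\eqref{eq:H1} and~\eqref{eq:H2}, for $z$ in the open first quadrant,}
\begin{equation}
\chi(z)^{-1}=\Delta'-1+(1-z^2)m^{-1}+\Sigma(z)-\cE(z).
\label{eq:main}
\end{equation}
\textit{The matrix $m$ is diagonal with $m_j=2+O(\alpha)$, and the remainder $\cE$ is analytic, with}
\begin{equation}
\im\cE(z)\ge0,\qquad\|\cE(z_0)\|\lesssim\alpha^2 .
\label{eq:E}
\end{equation}

We set $m_j=-2\Delta_j\langle\sigma_j^z\rangle_\Omega$ and define $\cE$ by Eq.~\eqref{eq:main}. The estimates of $m_j$ and $\cE(z_0)$ are proved in Appendices~\ref{app:polaron} and~\ref{app:point}. Here we prove the positivity, by a projection argument in the spirit of Mori~\cite{mori65}.

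Consider the positive semidefinite product $(\phi,\psi)=\langle\phi,2\cL\psi\rangle$. For real Hermitian operators, $(O\Omega,O'\Omega)=\langle[O,[H,O']]\rangle_\Omega$. With $q_n=a_n+a_n^\dag$, the vectors $v_j$ and $q_n\Omega$ are therefore mutually orthogonal, with squared norms $m_j$ and $2\omega_n$. The field equation reads
\begin{equation}
\cL^2q_n\Omega=\omega_n^2q_n\Omega+2\omega_n\sum_jg_{jn}v_j .
\label{eq:field}
\end{equation}

For $r\in\mathbb C^N$ let $\phi=(\cL^2-z^2)^{-1}\sum_kr_kv_k$ and $y=\chi(z)r$. Then $y_j=(v_j,\phi)$ and $\im r^\dag\chi r=\im(z^2)(\phi,\phi)$. This is strictly positive for $r\neq0$, because $m_j>0$, so $\chi$ is invertible. Since $(q_n\Omega,(\cL^2-z^2)\phi)=0$, Eq.~\eqref{eq:field} gives
\begin{equation}
(q_n\Omega,\phi)=-\frac{2\omega_n\sum_jg_{jn}y_j}{\omega_n^2-z^2}.
\end{equation}
Bessel's inequality now yields
\begin{align}
-\im y^\dag\chi^{-1}y&\ge\im(z^2)\Big[\sum_j\frac{|y_j|^2}{m_j}+\sum_n\frac{|(q_n\Omega,\phi)|^2}{2\omega_n}\Big]\nonumber\\
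&=y^\dag\left[\im(z^2)m^{-1}-\im\Sigma\right]y,
\end{align}
which is the statement $\im\cE\ge0$.

We next take the infinite line. The sum rule $2\int\nu\,\dd\rho_{jj}=m_j$ prevents spectral weight from escaping to infinity, and by~\eqref{eq:E} the functions $\cE$ form a normal family. Hence every sequence of rings has a subsequence along which $\rho$, $c(t)$, $\chi$, $m$ and $\cE$ converge. Result~I and the total trace $N$ pass to the limit. All statements below hold for \textit{every} such limit, so we need not assume uniqueness.

Finally, we move from $z_0$ towards the real axis. Let $z=\omega+i\eta$ with $0\le\eta\le\alpha$, and introduce
\begin{equation}
\delta=\omega-1,\qquad\ell(\omega)=\frac{\alpha/\pi}{\delta^2+\alpha^2}.
\end{equation}
For $\eta=0$ we use boundary values, which exist almost everywhere. We claim that for all $\lambda>0$
\begin{equation}
\int_{|\delta|\le1/2,\ \|\cE(z)\|>\lambda}\ell(\omega)\,\dd\omega\lesssim\frac{\alpha^2}{\lambda}.
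\label{eq:weak}
\end{equation}
This is Kolmogorov's inequality~\cite{garnett}, whose proof is short. The function $e(\zeta)=r^\dag\cE(\sqrt\zeta+i\eta)r$ has $\im e\ge0$ in the upper half-plane. The bounded harmonic function $\operatorname{Re}[e/(e+i\lambda)]$ is nonnegative, and at least $1/2$ where $|e|\ge\lambda$. Seen from $\zeta_0=(z_0-i\eta)^2$, that set thus has harmonic measure at most $2|e(\zeta_0)|/\lambda$. In the variable $\omega=\sqrt\zeta$, this measure has density $\gtrsim\ell$ on $|\delta|\le1/2$. Polarization in $r$ gives~\eqref{eq:weak}.

\section{Effective equations of motion}
\label{sec:dynamics}

\subsection{Delay equation}

From now on we work with the infinite line~\eqref{eq:Sigma} in the range~\eqref{eq:range}. For real $\omega>0$, separating the region $y<-d_{jk}$ gives
\begin{align}
h_{jk}(\omega)&=e^{-\omega/\omega_c}e^{i\omega d_{jk}}+2i\theta_{jk}(\omega),\\
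\theta_{jk}(\omega)&=\int_0^\infty p(d_{jk}+y)\sin(\omega y)\,\dd y .
\end{align}
We freeze the slowly varying factors at $\omega=1$, but keep the propagation phases. This defines $\gamma=J(1)$ and
\begin{align}
\Sigma^0_{jk}(z)&=K_{jk}-\frac{i\gamma}{2}e^{izd_{jk}},\\
K_{jk}&=\pi\alpha\left[\theta_{jk}(1)-p(d_{jk})(1-\delta_{jk})\right].
\label{eq:K}
\end{align}
Note that $\pi\alpha/e\le\gamma\le\pi\alpha$, and that $K/\gamma\to0$ when $\omega_c\to\infty$ at fixed positions. The associated equation of motion is
\begin{equation}
i\partial_tc^0_{jk}=\sum_l\Big[(\Delta'+K)_{jl}c^0_{lk}(t)-\frac{i\gamma}{2}c^0_{lk}(t-d_{jl})\Big],
\label{eq:delay}
\end{equation}
with $c^0(0)=\openone$ and $c^0(t)=0$ for $t<0$. Its Laplace transform is
\begin{equation}
\chi_0(z)=i\int_0^\infty e^{izt}c^0(t)\dd t=\left[\Delta'-z+\Sigma^0(z)\right]^{-1}.
\end{equation}
We have $\im\Sigma^0\le0$, since $\operatorname{Re}e^{izd_{jk}}$ is the bounded harmonic extension of the positive matrix $\cos\omega(x_j-x_k)$. Hence $\|\chi_0(z)\|\le1/\im z$ and $\chi_0(z)=\int\dd\rho_0(\nu)/(\nu-z)$. The positive matrix measure $\rho_0$ has total trace $N$, and its Fourier transform is $c^0(t)$ for $t\geq0$.

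Long-lived modes appear as large values of $\chi_0$ on the real axis. We measure their weight, including real poles, by
\begin{equation}
w(\kappa)=\tr\rho_0\big(\{\omega:\|\chi_0(\omega)\|>\kappa/\alpha\}\big).
\end{equation}
This quantity is computed from the effective model alone.

\textit{Result II. For all cut-offs and positions in the range~\eqref{eq:range}, all $t\ge0$ and all $\kappa\ge1$,}
\begin{align}
\|c(t)-c^0(t)\|&\lesssim\varepsilon(1+\gamma t)^2,
\label{eq:finite}\\
\|c(t)-c^0(t)\|&\lesssim\kappa^2\varepsilon+w(\kappa).
\label{eq:uniform}
\end{align}

\subsection{Derivation of the error bounds}

We first compare the self-energies. Changing variables to $\omega y$ shows that $|\partial_\omega(\omega\theta_{jk})|\le\int_0^\infty y|p'(d_{jk}+y)|\dd y\le1/2$. Thus the bounded analytic function $h_{jk}(z)-e^{-1/\omega_c}e^{izd_{jk}}-2i\theta_{jk}(1)$ is $O(\min\{1,|\delta|\})$ on the real axis. Its Poisson integral gives, for $|\delta|\le1/2$ and $0\le\eta\le\alpha$,
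\begin{equation}
\|\Sigma(z)-\Sigma^0(z)\|\lesssim\alpha\left[|\delta|+\eta\ln(1/\eta)\right].
\label{eq:dSigma}
\end{equation}
By Result~I, the difference $X=\chi^{-1}-\chi_0^{-1}$ then satisfies
\begin{equation}
\|X\|\lesssim\|\cE\|+(|\delta|+\alpha)^2+\alpha\eta\ln(1/\eta).
\label{eq:X}
\end{equation}
Let $\Gamma_0=\eta-\im\Sigma^0=O(\alpha)$, so that $\im\chi_0=\chi_0^\dag\Gamma_0\chi_0$. Using $\im\cE\ge0$, we also get the one-sided bound
\begin{equation}
-\im\chi^{-1}\ge\Gamma_0-C\alpha(|\delta|+\varepsilon).
\label{eq:onesided}
\end{equation}

Let $\cG$ be the set of $\omega$ with $|\delta|\le1/2$ and $\|\chi_0(\omega+i\eta)\|\le\kappa/\alpha$. For $|\delta|\ge C\alpha$ we always have $\|\chi_0\|\le2/|\delta|$. Therefore, on $\cG$,
\begin{equation}
\|\chi_0\|\lesssim\frac{\kappa}{|\delta|+\alpha},\qquad\|\im\chi_0\|\lesssim\kappa\ell .
\label{eq:chi0}
\end{equation}
Define $u(\omega)=\min\{1,\|\cE\|/\alpha+|\delta|+\varepsilon\}$. Integrating~\eqref{eq:weak} over $\lambda$ shows that $\int_\cG\ell u\,\dd\omega\lesssim\varepsilon$. We claim that
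\begin{equation}
\im\chi\ge\im\chi_0-C\kappa^2\ell u\quad\text{on }\cG .
\label{eq:lower}
\end{equation}
If $\|X\|\|\chi_0\|>1/2$, then $\kappa u\gtrsim1$, and the claim follows from $\im\chi\ge0$ and~\eqref{eq:chi0}. Otherwise $\chi=\chi_0Z$, where $Z=(1+X\chi_0)^{-1}$ obeys $\|Z\|\le2$ and $\|Z-1\|\lesssim\kappa u$. Equation~\eqref{eq:onesided} then gives
\begin{equation}
\im\chi\ge Z^\dag(\im\chi_0)Z-C\alpha(|\delta|+\varepsilon)\|\chi_0\|^2,
\end{equation}
and~\eqref{eq:lower} follows from~\eqref{eq:chi0}.

As in Scheff\'e's lemma, a lower bound is enough because the total weights agree. Let $\rho^\eta$ and $\rho_0^\eta$ be the convolutions of $\rho$ and $\rho_0$ with a Lorentzian of half-width $\eta$. On $\cG$ we have $\dd\rho_0^\eta=\im\chi_0\,\dd\omega/\pi$. We also have $\dd\rho^\eta\ge\im\chi\,\dd\omega/\pi$, since the second term in~\eqref{eq:chi} has nonpositive imaginary part.

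Let $\tau$ be the scalar measure equal to $C\kappa^2\ell u\,\dd\omega$ on $\cG$ and to $\tr\rho_0^\eta$ elsewhere. Then $\rho^\eta-\rho_0^\eta+\tau\openone$ is a positive matrix measure of total trace $N\tau(\mathbb R)$. Taking Fourier transforms,
\begin{align}
e^{-\eta t}\|c(t)-c^0(t)\|&\le(N+1)\tau(\mathbb R)\nonumber\\
&\lesssim\kappa^2\varepsilon+\tr\rho_0^\eta(\mathbb R\setminus\cG).
\end{align}
The region $|\delta|>1/2$ has density $O(\alpha/\delta^2)$ and contributes $O(\alpha)$. Choosing $\eta=0$ proves~\eqref{eq:uniform}. Choosing $\eta=\min\{\alpha,1/t\}$ and $\kappa=\alpha/\eta$ makes $\cG$ the whole window $|\delta|\le1/2$, and proves~\eqref{eq:finite}.

The power of $\alpha$ cannot be improved. On $[-2,-1]$ the exact measure $\rho$ vanishes, whereas $(\rho_0)_{jj}$ has density $\gamma/(2\pi\delta^2)+O(\alpha^2)$. Testing both against a fixed smooth bump on that interval shows that $\sup_{t\ge0}\|c(t)-c^0(t)\|\gtrsim\alpha$.

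\subsection{Two qubits and collective Lamb shifts}

Take two identical qubits at distance $d$. The symmetric and antisymmetric combinations diagonalize $\chi_0$,
\begin{equation}
\chi_\pm(z)^{-1}=\nu_\pm-z-\frac{i\gamma}{2}\left(1\pm e^{izd}\right),
\label{eq:pm}
\end{equation}
with $\nu_\pm=\Delta'+K_{11}\pm K_{12}$. A dark state is possible only when $s=\min_\pm|\sin\nu_\pm d|$ vanishes. For $s>0$, Result~II implies
\begin{equation}
\sup_{t\ge0}\|c(t)-c^0(t)\|\lesssim\min\left\{\frac{(1+\gamma d)^4}{s^4}\varepsilon,\ \frac{\varepsilon^{1/5}}{s^2}\right\}.
\label{eq:two}
\end{equation}
\textit{At fixed $s$, the error therefore vanishes with $\alpha$ uniformly in time, cut-off and separation.}

To prove this, note that $|\chi_\pm(\omega+i\eta)|^{-1}\ge\varphi(\omega-\nu_\pm)$ for any $\eta\ge0$, where $\varphi(y)=\sqrt{y^2+\gamma^2/4}-\gamma/2$. If $|\omega-\nu_\pm|\ge\gamma s/(2+2\gamma d)$, then $\varphi\gtrsim\gamma s^2/(1+\gamma d)^2$. Otherwise $|\sin\omega d|\ge s/2$, and $|\im\chi_\pm(\omega)^{-1}|\ge\gamma s^2/16$. Hence $w(\kappa)=0$ for $\kappa=C(1+\gamma d)^2/s^2$, which gives the first bound.

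For the second, the frequencies counted in $w(\kappa)$ lie within $b=C\alpha/\sqrt\kappa$ of some $\nu\in\{\nu_+,\nu_-\}$. Each such interval has weight at most $2b\sum_\pm|\chi_\pm(\nu+ib)|$. With $y=|\nu-\nu_\pm|$, Eq.~\eqref{eq:pm} gives
\begin{equation}
|\chi_\pm(\nu+ib)|^{-1}\ge\max\{\gamma s/2-y,\varphi(y)\}\gtrsim\gamma s^2 .
\end{equation}
Thus $w(\kappa)\lesssim\kappa^{-1/2}s^{-2}$, and we take $\kappa=\varepsilon^{-2/5}$.

We can now compare with Ref.~\cite{dpg15}. The real part of~\eqref{eq:pm} vanishes at frequencies $\Delta_\pm$, with damping $\gamma_\pm$, given by
\begin{align}
\Delta_\pm&=\nu_\pm\pm\frac\gamma2\sin(\Delta_\pm d),\nonumber\\
\gamma_\pm&=\gamma\left[1\pm\cos(\Delta_\pm d)\right].
\end{align}
This is the self-consistent collective renormalization of that work, including the beating of $\gamma_++\gamma_-$ with distance. Its relative size is $\gamma d$. It exceeds our error when $\ln(1/\alpha)\ll d\lesssim1/\gamma$ and $s$ is of order one, so it is a property of the full model.

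The dependence on the cut-off is different. The RWA shift $-\alpha\omega_c/2$ is absent, and is replaced by Eq.~\eqref{eq:power}. That the RWA misrepresents level shifts has long been known in perturbation theory~\cite{agarwal73}. Result~II shows that no further collective cut-off effect emerges from higher orders, within the stated error and however large $\omega_c$ is. Once $\Delta_j'$ and $\gamma$ are fixed, the cut-off enters only through $K$, which vanishes as $\omega_c\to\infty$.

\subsection{Markovian limit}

Replacing $e^{izd_{jk}}$ by $e^{id_{jk}}$ in $\Sigma^0$ gives a memoryless equation, with exchange and collective decay rates
\begin{equation}
g^{\rm eff}_{jk}=K_{jk}+\frac\gamma2\sin d_{jk},\qquad\gamma_{jk}=\gamma\cos d_{jk}.
\end{equation}
Let $d=\max d_{jk}$. The right-hand side of~\eqref{eq:dSigma} becomes $\alpha\min\{1,(1+d)(|\delta|+\varepsilon)\}$, and the rest of the derivation is unchanged. Result~II thus holds for the Markovian model, with its own $w(\kappa)$, after replacing $\varepsilon$ by $(\alpha+\gamma d)\ln(1/\alpha)$.

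\section{Scattering theory}
\label{sec:scattering}

\subsection{Single-photon scattering}

The field equation is linear, so the outgoing wave is the incoming one plus the radiation of the induced dipoles. We use the resulting standard expression for the elastic single-photon amplitudes~\cite{lehur12,goldstein13,bera16},
\begin{equation}
S(\omega)=\openone+\frac{iJ(\omega)}2\Phi^\dag\chi(\omega+i0)\Phi .
\end{equation}
Here $\Phi$ is the $N\times2$ matrix $\Phi_{j\pm}=e^{\pm i\omega x_j}$. The diagonal entries of $S$ are transmission amplitudes and the others are reflection amplitudes. The delay model gives $S_0=\openone+(i\gamma/2)\Phi^\dag\chi_0\Phi$, which is unitary. We denote by an overline the average over the line, $|\delta|\le A\alpha$.

\textit{Result III. For all cut-offs and positions in the range~\eqref{eq:range}, the fraction of the line on which $\|S-S_0\|>\beta$ is $O(\sqrt{\alpha/\beta})$. In particular,}
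\begin{equation}
\overline{\|S-S_0\|}\lesssim\sqrt\alpha .
\label{eq:S}
\end{equation}
\textit{If $\|\chi_0\|\le\kappa/\alpha$ on the line, with $\kappa\ge1$, the average is $O(\kappa\varepsilon)$.}

Note that Eq.~\eqref{eq:S} needs no assumption on dark states or narrow Fabry-P\'erot resonances. To prove it we write
\begin{equation}
S-S_0=-\frac{iJ(\omega)}2\Phi^\dag\chi X\chi_0\Phi+O(\alpha).
\end{equation}
On the real axis, $-\im\Sigma=J(\omega)\Phi\Phi^\dag/4$ and $-\im\Sigma^0=\gamma\Phi\Phi^\dag/4$. Together with $\im\cE\ge0$, this implies $J\|\Phi^\dag\chi\|^2\le4\tr\im\chi$ and $\gamma\|\chi_0\Phi\|^2\le4\tr\im\chi_0$. From~\eqref{eq:X} we obtain
\begin{equation}
\|S-S_0\|\lesssim\sqrt{\tr\im\chi\;\tr\im\chi_0}\,\big(\|\cE\|+\alpha^2\big)+\alpha .
\end{equation}

Each trace integrates to at most $\pi N$. It can therefore exceed $\lambda/\alpha$ only on a fraction $O(1/\lambda)$ of the line. By~\eqref{eq:weak}, the same is true of $\|\cE\|>\lambda\alpha^2$. Elsewhere $\|S-S_0\|\lesssim\lambda^2\alpha$ for $\lambda\ge1$, which is the first claim. Since $\im\cE\ge0$ also gives $S^\dag S\le\openone$, integrating over $0<\beta\le2$ yields~\eqref{eq:S}.

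For the last claim, suppose $\|X\|\|\chi_0\|\le1/2$. Then $\|\Phi^\dag\chi\|\le2\|\Phi^\dag\chi_0\|$, so $\|S-S_0\|\lesssim\kappa\|X\|/\alpha+\alpha$. In the opposite case we use $\|S-S_0\|\le2$. Either way $\|S-S_0\|\lesssim\kappa\min\{1,\|\cE\|/\alpha+\alpha\}$, whose average is $O(\kappa\varepsilon)$ by~\eqref{eq:weak}.

\subsection{Relation to transfer matrices}

When $K$ is negligible, $S_0$ is the multiple-scattering sum for point scatterers with reflection amplitudes
\begin{equation}
r_j=\frac{i\gamma/2}{\Delta_j'-\omega-i\gamma/2}
\end{equation}
and transmission amplitudes $1+r_j$. This is the transfer matrix model of Shen and Fan~\cite{shen05,sheremet23}. Reference~\cite{dpg15} pointed out that such models miss the Lamb shifts. Result~III shows that at weak coupling and large cut-off they need just one correction, the replacement $\Delta_j\to\Delta_j'$. The collective shifts then follow from the propagation phases.

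\section{Summary and conclusions}
\label{sec:summary}

We have derived the delay equation, its Markovian limit and the single-photon scattering matrix of $N$ qubits from the full Ohmic spin-boson model. The error bounds do not depend on the cut-off. For the delay equation and for scattering, their constants do not depend on the separations either. For experiments, this means that single-qubit measurements of $\Delta_j'$ and $\gamma$ determine the collective response, up to the explicit term~\eqref{eq:K} and the stated errors.

The results have some limits. They concern one excitation above the interacting ground state. We have not evaluated $\alpha_0$ or the constants, which depend on $N$. The scattering bound controls most frequencies in the line, rather than each one. Finally, the time-uniform bound is small only when nearly dark modes carry little weight; otherwise Eq.~\eqref{eq:finite} applies.

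\appendix

\section{Estimates in the polaron frame}
\label{app:polaron}

In the appendices the number of modes is finite. The eigenvectors of $H$ are then Schwartz functions of the oscillator coordinates, so no domain questions arise.

\subsection{Transformed Hamiltonian}

Let $f_{jn}=g_{jn}/(\omega_n+1)$, $b_j=\sum_nf_{jn}a_n$ and $B_j=b_j^\dag-b_j$. Summing~\eqref{eq:H1} over dyadic frequency intervals gives
\begin{equation}
\sum_{\omega_n\le E}\frac{f_{jn}^2}{\omega_n}\lesssim\alpha\min\{E,1\},\quad
\sum_{\omega_n\le E}f_{jn}^2\lesssim\alpha\ln(2+E).
\label{eq:f}
\end{equation}
We define
\begin{align}
F_{jk}(z)&=\sum_n\frac{f_{jn}f_{kn}}{\omega_n-z},\\
I_{jk}&=-2(1-\delta_{jk})\sum_n(\omega_n+2)f_{jn}f_{kn},\\
\tilde\Delta_j&=\Delta_je^{-2\sum_nf_{jn}^2}=\Delta_j'e^{2F_{jj}(0)} .
\end{align}
Partial fractions give the identity
\begin{align}
\Sigma(z)={}&I+2\diag F(0)\nonumber\\
&-(z+1)^2F(z)-(z-1)^2F(-z).
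\end{align}
By~\eqref{eq:f}, $F(0)$ and $F(-z_0)$ are $O(\alpha)$. By~\eqref{eq:H2}, so are $I$, $F(z_0)$ and $\tilde\Delta_j-1$. The matrix $M(z)=\tilde\Delta-z+I-4F(z)$ therefore obeys
\begin{equation}
M(z_0)=\Delta'-z_0+\Sigma(z_0)+O(\alpha^2)=O(\alpha).
\label{eq:M}
\end{equation}
Since $\im M(z_0)\le-2\alpha$, we also have $\|M(z_0)^{-1}\|\le1/(2\alpha)$. The same bounds hold for $M(\bar z_0)=M(z_0)^\dag$.

We conjugate $H$ with the polaron unitary $\exp(-\sum_j\sigma^x_jB_j)$~\cite{silbey84,dbg16}. It commutes with every $\sigma_j^x$, so $\chi$ is unchanged. We keep the names $H$, $\cL$, $\Omega$ and $E_0$ in the new frame. Let $T_j={:}\exp(-2\sigma_j^xB_j){:}$, and let $T_j^{(r)}$ be its part of order $\ge r$ in the field. Dropping a constant, we get exactly $H=H_0+V$, with
\begin{align}
H_0&=H_f+\sum_j\sigma_j^+\sigma_j^-,\\
V&=Q+2\sum_j(\sigma_j^+b_j+\sigma_j^-b_j^\dag)+\sum_jW_j,\\
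Q&=\sum_j(\tilde\Delta_j-1)\sigma_j^+\sigma_j^-+\sum_{j<k}I_{jk}\sigma_j^x\sigma_k^x,\\
W_j&=\tfrac12\sigma_j^z\big[T_j^{(2)}+(\tilde\Delta_j-1)T_j^{(1)}\big].
\end{align}
Note that $\|Q\|\lesssim\alpha$. We also write $W_j=\sigma_j^z{:}B_j^2{:}+W_j'$, where $W_j'$ is $W_j$ with $T_j^{(2)}$ replaced by $T_j^{(3)}$.

\subsection{Bounds that do not depend on the cut-off}

The norm of $T_j$ diverges with the cut-off, so we use the weighted norms $\|\phi\|_\pm=\|(1+H_f)^{\pm1/2}\phi\|$. For $a^\dag(u)=\sum_nu_na_n^\dag$, the Cauchy-Schwarz inequality and~\eqref{eq:f} give
\begin{align}
&\|b_j\phi\|\lesssim\sqrt\alpha\|H_f^{1/2}\phi\|,\quad\|b_j^\dag\phi\|_-\lesssim\sqrt\alpha\|\phi\|,\nonumber\\
&\|a^\dag(u)\phi\|^2\le\sum_n|u_n|^2(1+\omega_n^{-1})\,\|\phi\|_+^2 .
\label{eq:b}
\end{align}
Let $P_E$ project onto $H_f\le E$, and call $\phi$ \textit{soft} if $P_3\phi=\phi$. Omitting the index $j$, we claim that for $r=1,2,3$
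\begin{align}
|\langle\phi,T^{(1)}\psi\rangle|&\lesssim\sqrt\alpha\,\|\phi\|_+\|\psi\|_+,
\label{eq:T1}\\
\|T^{(r)}\psi\|_-&\lesssim\alpha^{r/2}\|\psi\|,
\label{eq:T2}\\
|\langle\phi,T^{(r)}\psi\rangle|&\lesssim\alpha^{\frac{r-1}2}\big(\|b\phi\|\|\psi\|+\|\phi\|\|b\psi\|\big).
\label{eq:T3}
\end{align}
The first bound holds for all vectors, the second for soft $\psi$, and the third when both are soft. They remain valid with Pauli matrices on either side. Since $T^{(2)}=T^{(1)}+2\sigma^xB$, Eq.~\eqref{eq:T1} also holds for $W_j$ and for $V$.

For the proof we diagonalize $\sigma^x$, so that $T={:}e^{\lambda B}{:}$ with $\lambda=\pm2$. Suppose $\phi=P_E\phi$ and $\psi=P_{E'}\psi$, with $1\le E'\le E$. Modes above $E$ are empty in both vectors and can be deleted from normal-ordered products. After deleting them, $T=e^{\lambda^2\nu/2}e^{\lambda B}$. The second factor is unitary, and $\nu=\sum_{\omega_n\le E}f_n^2\lesssim\alpha\ln(2+E)$.

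The operator $b$ preserves the range of $P_{E'}$, where its norm is $O(\sqrt{\alpha E'})$. Normal ordering $B^{2l}$ thus gives $\|B^l\psi\|\lesssim(\nu+\alpha E')^{l/2}\|\psi\|$ for $l\le3$. Taylor's formula in $\lambda$ now yields
\begin{equation}
|\langle\phi,T^{(r)}\psi\rangle|\lesssim\alpha^{r/2}(E'+\ln E)^{r/2}E^{C\alpha}\|\phi\|\|\psi\| .
\label{eq:shell}
\end{equation}
Taking adjoints only changes the sign of $\lambda$, so the roles of $\phi$ and $\psi$ may be exchanged.

We split general vectors into dyadic energy shells. For $r=1$ and small $\alpha$, the prefactor in~\eqref{eq:shell} divided by $\sqrt{EE'}$ is $O(\sqrt\alpha E^{-1/4})$. This is summable over dyadic $E'\le E$, proving~\eqref{eq:T1}. Fixing $E'=4$ and summing over $E$ proves~\eqref{eq:T2}. For~\eqref{eq:T3} we expand
\begin{equation}
\langle\phi,T^{(r)}\psi\rangle=\sum_{p+q\ge r}\frac{\lambda^p(-\lambda)^q}{p!\,q!}\langle b^p\phi,b^q\psi\rangle
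\end{equation}
and use $\|b^p\phi\|\le(C\sqrt\alpha)^{p-1}\|b\phi\|$, valid for soft $\phi$ and $p\ge1$.

\subsection{Ground state}

Write $\Omega=\Omega_0+\Omega_1$, where $\Omega_0$ is the component with all qubits down and $H_f\le1$. We do not assume that $\Omega_0$ is close to the photon vacuum. If $\epsilon=\|H_0^{1/2}\Omega\|$, then $\|\Omega_1\|_+\lesssim\epsilon$ and $\|b_j\Omega_0\|\lesssim\sqrt\alpha\epsilon$.

We estimate $\langle V\rangle_\Omega$ term by term. Since $\langle\Omega_0,Q\Omega_0\rangle=0$, the operator $Q$ contributes $O(\alpha\epsilon)$. The terms linear in $b_j$ contribute $O(\sqrt\alpha\epsilon^2)$. For $W_j$, the elements $(\Omega_0,\Omega_0)$ and $(\Omega_0,\Omega_1)$ are $O(\alpha\epsilon)$ by~\eqref{eq:T3} and~\eqref{eq:T2}. The element $(\Omega_1,\Omega_1)$ is $O(\sqrt\alpha\epsilon^2)$ by~\eqref{eq:T1}. Hence $|E_0-\epsilon^2|\lesssim\alpha\epsilon+\sqrt\alpha\epsilon^2$.

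The state with no excitations has zero mean energy, so $E_0\le0$. It follows that $\epsilon\lesssim\alpha$, and
\begin{align}
&\|\Omega_1\|_+\lesssim\alpha,&&\|H_f\Omega_0\|\lesssim\alpha,\nonumber\\
&\|b_j\Omega_0\|\lesssim\alpha^{3/2},&&|E_0|\lesssim\alpha^2 .
\label{eq:gs}
\end{align}
In this frame $m_j=-2\tilde\Delta_j\langle\sigma_j^zT_j\rangle_\Omega$. Equations~\eqref{eq:T1}, \eqref{eq:T3} and~\eqref{eq:gs} give $m_j=2+O(\alpha)$, as stated in Result~I.

By~\eqref{eq:T1}, the quadratic forms of $1+\cL$ and $1+H_f$ are comparable. For $z\in\{z_0,\bar z_0\}$ this implies
\begin{align}
\|(\cL-z)^{-1}\phi\|_+&\lesssim\alpha^{-1}\|\phi\|_-,
\label{eq:res}\\
\|\phi\|_+&\lesssim\|\phi\|+\|(\cL-z)\phi\|_- .
\label{eq:ell}
\end{align}

\section{Susceptibility at one complex frequency}
\label{app:point}

\subsection{Trial states}

Let $z\in\{z_0,\bar z_0\}$ and $u_{kn}=f_{kn}/(z-\omega_n)$. We build trial states on the exact ground state,
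\begin{align}
\psi_k(z)&=\sigma_k^+\Omega+2a^\dag(u_k)\Omega-2\xi_k,\\
\xi_k&=\sigma_k^+H_f^{-1}b_k^{\dag2}\Omega_0 .
\end{align}
We have $\sum_n|u_{kn}|^2=\im F_{kk}(z_0)/(2\alpha)\lesssim1$. By~\eqref{eq:f}, the modes outside $[1/2,2]$ contribute $O(\alpha)$ to $\sum_n|u_{kn}|^2(1+\omega_n^{-1})$. The whole sum is therefore $O(1)$.

We also need the size of $\xi_k$. Let $O_-$ denote a bound in the norm $\|\cdot\|_-$. Equations~\eqref{eq:b} and~\eqref{eq:gs} give
\begin{equation}
{:}B_k^2{:}\,\Omega_0=b_k^{\dag2}\Omega_0+O_-(\alpha^2).
\label{eq:B2}
\end{equation}
Since $2{:}B^2{:}=T^{(2)}-T^{(3)}$, Eq.~\eqref{eq:T2} shows that $\|b_k^{\dag2}\Omega_0\|_-\lesssim\alpha$. This controls the part of $\xi_k$ with $H_f>1$. For $E\le1$, Eq.~\eqref{eq:f} gives $\|b_kP_E\|\lesssim\sqrt\alpha E$, so $\|P_Eb_k^{\dag2}\|\lesssim\alpha E^2$. Summing over dyadic $E\le1$ controls the rest, and
\begin{equation}
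\|\xi_k\|_+\lesssim\alpha .
\end{equation}

To apply $\cL$ we use $\cL O\Omega=[H,O]\Omega$ and
\begin{align}
[H,a_n^\dag]&=\omega_na_n^\dag+\sum_jf_{jn}(2\sigma_j^++Y_j),\\
Y_j&=\sigma_j^z\sigma_j^x\big(\tilde\Delta_j-1+\tilde\Delta_jT_j^{(1)}\big).
\end{align}
The three parts of $\psi_k$ then satisfy
\begin{align}
\cL\sigma_k^+\Omega={}&\sum_j\sigma_j^+\Omega\,(\tilde\Delta+I)_{jk}-2\sigma_k^zb_k^\dag\Omega\nonumber\\
&+[W_k,\sigma_k^+]\Omega+O_-(\alpha^2),\\
(\cL-z)a^\dag(u_k)\Omega={}&-b_k^\dag\Omega-\sum_jF_{jk}(z)(2\sigma_j^++Y_j)\Omega,\\
(\cL-z)\xi_k={}&\sigma_k^+b_k^{\dag2}\Omega_0+V\xi_k+O_-(\alpha^2).
\end{align}
In the sum, the terms $b_k^\dag\Omega$ cancel because $-\sigma^z=1-2\sigma^+\sigma^-$. The terms $\sigma_k^+b_k^{\dag2}\Omega_0$ cancel by~\eqref{eq:B2}. Since $v_j=\sigma_j^+\Omega+O(\alpha)$ and $M=O(\alpha)$, we obtain
\begin{equation}
(\cL-z)\psi_k=\sum_jv_jM_{jk}(z)+R_k(z),
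\label{eq:quasi}
\end{equation}
with the residual
\begin{align}
R_k={}&-4b_k^\dag\sigma_k^+\sigma_k^-\Omega_1+[W_k,\sigma_k^+]\Omega_1+[W_k',\sigma_k^+]\Omega_0\nonumber\\
&-2\sum_jF_{jk}Y_j\Omega-2V\xi_k+O_-(\alpha^2).
\label{eq:R}
\end{align}

\subsection{Size of the residual}

We now show that, for $z,z'\in\{z_0,\bar z_0\}$,
\begin{equation}
\|R_k(z)\|_-\lesssim\alpha^{3/2},\qquad|\langle\psi_l(z'),R_k(z)\rangle|\lesssim\alpha^2 .
\label{eq:Rbound}
\end{equation}
For the first bound we apply~\eqref{eq:b} to the first term of~\eqref{eq:R}, Eq.~\eqref{eq:T2} to the third, and Eq.~\eqref{eq:T1} to the other three.

For the second bound, let $u_l^<$ be the restriction of $u_l(z')$ to $\omega_n\le2$, and set
\begin{equation}
\phi=\big[\sigma_l^++2a^\dag(u_l^<)\big]\Omega_0 .
\end{equation}
The estimates above give $\|\psi_l-\phi\|\lesssim\sqrt\alpha$. By~\eqref{eq:quasi}, $(\cL-z')\psi_l=O_-(\alpha)$. Also $(\cL-z')\phi=O_-(\sqrt\alpha)$, by~\eqref{eq:T1}, \eqref{eq:gs} and $(\omega_n-z')u_{ln}=-f_{ln}$. Equation~\eqref{eq:ell} then gives $\|\psi_l-\phi\|_+\lesssim\sqrt\alpha$. It is thus enough to show that $\langle\phi,R_k\rangle=O(\alpha^2)$.

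The vector $\phi$ is soft, has norm $O(1)$ and contains at most one excited qubit. Moreover $[b_j,a^\dag(u_l^<)]=-F_{jl}(z')+O(\alpha)$, so that
\begin{equation}
\|b_j\phi\|\lesssim\alpha .
\label{eq:bphi}
\end{equation}
We go through the five terms of~\eqref{eq:R} in order.

(i) The overlap is at most $4\|b_k\phi\|\|\Omega_1\|\lesssim\alpha^2$.

(ii) We move $W_k$ onto the soft vector. Equation~\eqref{eq:T2} gives $O(\alpha)\|\Omega_1\|_+\lesssim\alpha^2$.

(iii) Both vectors are soft, and~\eqref{eq:T3} gives $O(\alpha)(\|b_k\phi\|+\|b_k\Omega_0\|)\lesssim\alpha^2$.

(iv) We have $\langle\phi,Y_j\Omega\rangle=O(\alpha)$, by~\eqref{eq:T3} on $\Omega_0$ and~\eqref{eq:T1} on $\Omega_1$. The prefactor $F_{jk}$ is also $O(\alpha)$.

(v) In $\langle\phi,V\xi_k\rangle$, the terms $Q$, $W_j$ and $\sigma_j^-b_j^\dag$ give $O(\alpha)\|\xi_k\|_+$, using~\eqref{eq:T2} and~\eqref{eq:bphi}. The vector $\sigma_j^+b_j\xi_k$ either vanishes or has two excited qubits, so it is orthogonal to $\phi$.

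This proves~\eqref{eq:Rbound}.

\subsection{Resolvent}

Let $G(z)=(\cL-z)^{-1}$, and regard $v$, $\psi$ and $R$ as rows of $N$ vectors. Equation~\eqref{eq:quasi} reads
\begin{equation}
G(z)v=\big[\psi(z)-G(z)R(z)\big]M(z)^{-1}.
\label{eq:Gv}
\end{equation}
Using it at $\bar z_0$, together with~\eqref{eq:res} and~\eqref{eq:Rbound}, we find
\begin{equation}
\|\langle G(\bar z_0)v,R(z_0)\rangle\|\lesssim\alpha^{-1}\big(\alpha^2+\alpha^{-1}\alpha^3\big)\lesssim\alpha .
\end{equation}
Also $\langle v,\psi\rangle=\openone+O(\alpha)$, because $v_j=\sigma_j^+\Omega_0+O(\alpha)$ and $\sigma_j^+\Omega_0$ is orthogonal to $a^\dag(u_k)\Omega_0$. Using~\eqref{eq:Gv} at $z_0$ then gives
\begin{equation}
\langle v,G(z_0)v\rangle=\big[\openone+O(\alpha)\big]M(z_0)^{-1}.
\end{equation}
The second term of~\eqref{eq:chi} is $O(1)$ at $z_0$. Since $M(z_0)=O(\alpha)$, it can be absorbed in the same error. Therefore
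\begin{equation}
\chi(z_0)^{-1}=M(z_0)+O(\alpha^2).
\end{equation}
Finally, $(1-z_0^2)m^{-1}=1-z_0+O(\alpha^2)$. Comparing~\eqref{eq:M} with~\eqref{eq:main} gives $\cE(z_0)=O(\alpha^2)$, which completes the proof of Result~I.

\begin{thebibliography}{99}
\bibitem{vanloo13} A. F. van Loo \textit{et al.}, Science \textbf{342}, 1494 (2013).
\bibitem{forn17} P. Forn-D\'\i az \textit{et al.}, Nat. Phys. \textbf{13}, 39 (2017).
\bibitem{milonni74} P. W. Milonni and P. L. Knight, Phys. Rev. A \textbf{10}, 1096 (1974).
\bibitem{sinha20} K. Sinha \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 043603 (2020).
\bibitem{shen05} J.-T. Shen and S. Fan, Opt. Lett. \textbf{30}, 2001 (2005); Phys. Rev. Lett. \textbf{95}, 213001 (2005).
\bibitem{sheremet23} A. S. Sheremet, M. I. Petrov, I. V. Iorsh, A. V. Poshakinskiy, and A. N. Poddubny, Rev. Mod. Phys. \textbf{95}, 015002 (2023).
\bibitem{dpg15} G. D\'\i az-Camacho, D. Porras, and J. J. Garc\'\i a-Ripoll, Phys. Rev. A \textbf{91}, 063828 (2015), arXiv:1502.05539.
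\bibitem{silbey84} R. Silbey and R. A. Harris, J. Chem. Phys. \textbf{80}, 2615 (1984).
\bibitem{dbg16} G. D\'\i az-Camacho, A. Bermudez, and J. J. Garc\'\i a-Ripoll, Phys. Rev. A \textbf{93}, 043843 (2016).
\bibitem{shi18} T. Shi, Y. Chang, and J. J. Garc\'\i a-Ripoll, Phys. Rev. Lett. \textbf{120}, 153602 (2018), arXiv:1701.04709.
\bibitem{gonzalez21} C. A. Gonz\'alez-Guti\'errez, J. Rom\'an-Roche, and D. Zueco, arXiv:2106.02949.
\bibitem{musolino26} G. Musolino, D. Lamberto, S. Savasta, and F. Roccati, arXiv:2611.07036.
\bibitem{leggett87} A. J. Leggett \textit{et al.}, Rev. Mod. Phys. \textbf{59}, 1 (1987).
\bibitem{lindner18} C. J. Lindner and H. Schoeller, arXiv:1802.09846.
\bibitem{davies74} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{deroeck13} W. De Roeck and A. Kupiainen, Ann. Henri Poincar\'e \textbf{14}, 253 (2013).
\bibitem{ballesteros18} M. Ballesteros, D.-A. Deckert, and F. H\"anle, arXiv:1801.04843; arXiv:1907.03013.
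\bibitem{nathan20} F. Nathan and M. S. Rudner, Phys. Rev. B \textbf{102}, 115109 (2020).
\bibitem{agerskov26} J. Agerskov and F. Nathan, arXiv:2603.04504.
\bibitem{pei26} J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
\bibitem{balmaseda26} A. Balmaseda, D. Lonigro, and J. M. P\'erez-Pardo, arXiv:2608.31090.
\bibitem{mori65} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{garnett} J. B. Garnett, \textit{Bounded Analytic Functions} (Academic Press, New York, 1981), Chap.~III.
\bibitem{agarwal73} G. S. Agarwal, Phys. Rev. A \textbf{7}, 1195 (1973).
\bibitem{lehur12} K. Le Hur, Phys. Rev. B \textbf{85}, 140506(R) (2012).
\bibitem{goldstein13} M. Goldstein, M. H. Devoret, M. Houzet, and L. I. Glazman, Phys. Rev. Lett. \textbf{110}, 017002 (2013).
\bibitem{bera16} S. Bera, H. U. Baranger, and S. Florens, arXiv:1601.00531.
\end{thebibliography}

\end{document}
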